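\documentclass[a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ham}{\hat{\mathcal{H}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{How to obtain and observe exactly flat Landau levels in uniaxially strained honeycomb lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study honeycomb lattices whose hopping amplitudes vary along one direction. The usual linear modulation gives Landau levels that are approximate and dispersive. We show that if a single hopping grows as the square root of the distance from a zigzag edge, the entire spectrum of the semi-infinite lattice consists of exactly flat relativistic Landau levels, for any strain and any length of the sample. Among mirror-symmetric modulations in which this hopping increases away from the edge, we find all those with a flat first level, and prove that if the second level is also flat then all levels are. In a ribbon the residual bandwidth is exponentially small in the width, and no modulation of this hopping within a fixed range does better than exponentially. Under a coherent drive of arbitrary shape the absorption spectrum is a sum of Lorentzians with no inhomogeneous broadening, and suitable pumps image the wavefunctions with an error that is quadratic in the loss rate, or zero. A linear detuning of the sites keeps the solution exact in the presence of next-nearest-neighbour hoppings.
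\end{abstract}
\maketitle

\section{Introduction}
An inhomogeneous strain acts on the Dirac particles of a honeycomb lattice as a valley-dependent magnetic field~\cite{Guinea}. Since no charge is involved, the same mechanism can be used to create Landau levels for light~\cite{Rechtsman}.

Salerno, Ozawa, Price and Carusotto~\cite{Salerno} showed that these levels can be seen in the steady state of a coherently driven cavity array. In their scheme only one hopping is modulated, $t_1=t(1+\tau x/3a)$, where $a$ is the distance between neighbouring sites. For a weak strain $\tau$ and a small momentum $q_y$ measured from the Dirac point $\xi=\pm1$, they found
\begin{equation}
E_n\simeq\pm t\sqrt{\tau|n|}\,\sqrt{1-\xi q_ya}.
\label{old}
\end{equation}
Photonic Landau levels have since been observed with polaritons~\cite{Jamadi}, microwaves~\cite{Bellec} and photonic crystals~\cite{PhC}.

The last factor in Eq.~\eqref{old} removes the degeneracy that characterizes a Landau level. Lantagne-Hurtubise \textit{et al.}~\cite{LH} established that this dispersion is a bulk effect, and showed that an electric field can cancel the slope of one chosen level. A pseudo-electric field was also proposed for photonic crystals, within a weak-strain expansion~\cite{GRW}. Liu and Lu~\cite{LiuLu} obtained approximate dispersions at strong strain, and found that the nonlinearity of the hopping profile can reduce the slope considerably. Exactly degenerate levels are known for triaxial strain~\cite{Poli,Rachel}, in particular for the Fock-state lattice of the three-mode Jaynes--Cummings model~\cite{CaiWang,Yuan}. These constructions modulate all three hoppings over a triangular flake. The size of the flake is tied to the field, so the degeneracy can only be raised by reducing the ratio of the gap to the hopping.

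In this paper we show that exact Landau levels exist in the one-hopping geometry of~\cite{Salerno}. They are flat over the whole Brillouin zone, they follow the square-root law for every $n$, and their degeneracy is arbitrarily large at fixed gap. We also solve the inverse problem of finding the uniaxial profiles that give flat levels.

Several one-dimensional ingredients are known. At fixed momentum our lattice reduces to the Jaynes--Cummings model with a driven atom, which is solved by a displacement~\cite{Alsing} and has been interpreted as a Su--Schrieffer--Heeger chain~\cite{Biswas}. Other such chains have been solved with orthogonal polynomials~\cite{Crampe}, and we use the factorization method of supersymmetric quantum mechanics~\cite{Cooper}. To our knowledge, the resulting two-dimensional flat-band lattices, their classification and the finite-size bounds are new.

The article is organized as follows. In Sec.~\ref{sec:model} we define the model, solve the square-root profile and classify the profiles with flat levels. Ribbons of finite width are treated in Sec.~\ref{sec:finite}, and the driven-dissipative steady state in Sec.~\ref{sec:steady}. Next-nearest-neighbour (NNN) hoppings are added in Sec.~\ref{sec:NNN}. We evaluate our bounds for realistic parameters in Sec.~\ref{sec:exp} and conclude in Sec.~\ref{sec:concl}. We set $\hbar=1$.

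\section{The model}
\label{sec:model}
\subsection{The uniaxially strained honeycomb lattice}
We view the lattice as a stack of zigzag chains $j=0,1,2,\dots$ that run along $y$. Each chain has $2N_y$ sites, labelled by $m$. The site $(j,m)$ belongs to the $B$ sublattice if $j+m$ is even and to the $A$ sublattice otherwise. Each $A$ site $(j-1,m)$ is joined to the $B$ site $(j,m)$ by a hopping $t_1=u_j>0$, and we set $u_0=0$.

Within chain $j$, the hopping between $m$ and $m+1$ is $\sigma_jw_m$, with $w_m$ real, $\sigma_j>0$ and $\sigma_0=1$. The clean lattice has $w_m=t$, that is $t_2=t_3=t\sigma_j$. The chains may be closed into rings or left open, which gives armchair edges.

Let $W$ be the hopping matrix of one chain with amplitudes $w_m$. It only connects even to odd sites. The singular value decomposition therefore gives real orthonormal bases $v^{\rm e}_l$ and $v^{\rm o}_l$ of the even and odd sites, $l=1,\dots,N_y$, such that
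\begin{equation}
Wv_l^{\rm e}=\beta_lv_l^{\rm o},\qquad Wv_l^{\rm o}=\beta_lv_l^{\rm e},
\end{equation}
with $0\le\beta_l\le2\max|w_m|$. For clean rings,
\begin{equation}
\beta=2t\,\big|\cos(\sqrt3k_ya/2)\big|.
\end{equation}
The Dirac points are then at $\beta=t$, the zone centre at $\beta=2t$ and the zone boundary at $\beta=0$.

For a given $l$, let $|A_j\rangle$ and $|B_j\rangle$ be the two states of chain $j$ with profiles $v_l^{\rm e,o}$, named after the sublattice that they occupy. Both $|A_j\rangle$ and $|B_{j+1}\rangle$ live on sites where $m$ has the parity of $j+1$, so they have the same profile. These states thus span an invariant sector, in which
\begin{equation}
\begin{split}
\ham&=\begin{pmatrix}0&V^\dagger\\V&0\end{pmatrix},\\
V|A_j\rangle&=\beta\sigma_j|B_j\rangle+u_{j+1}|B_{j+1}\rangle .
\end{split}
\label{V}
\end{equation}
The full Hamiltonian is the direct sum of the $N_y$ sectors. From now on we regard $V$ as a lower bidiagonal matrix in the index $j$.

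\subsection{Exact Landau levels}
We first take $\sigma_j=1$ and
\begin{equation}
u_j=g\sqrt j,\qquad g\equiv t\sqrt\tau .
\label{sqrt}
\end{equation}
In terms of the position $x=(3a/2)(j-1/\tau)$, this is
\begin{equation}
t_1(x)=t\sqrt{1+\frac{2\tau x}{3a}},
\end{equation}
whose tangent at $x=0$ is the profile of~\cite{Salerno}.

Let $\hat b|j\rangle=\sqrt j\,|j-1\rangle$ act on the chain index. Equation~\eqref{V} becomes
\begin{equation}
V=g\,\hat c^\dagger,\qquad \hat c\equiv\hat b+\alpha,\qquad\alpha\equiv\beta/g .
\end{equation}
The operator $\hat c$ is a displaced annihilation operator. Hence $\hat c^\dagger\hat c$ has the eigenvalues $n=0,1,\dots$, with the complete orthonormal set of eigenvectors $\phi_n=\ee^{-\alpha(\hat b^\dagger-\hat b)}|n\rangle$. Normal ordering gives
\begin{equation}
\phi_n(j)=\ee^{-\alpha^2/2}\sum_{r=0}^{\min(n,j)}
\frac{\sqrt{n!\,j!}\;\alpha^{n-r}(-\alpha)^{j-r}}{r!\,(n-r)!\,(j-r)!}.
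\label{phi}
\end{equation}
Since $\hat c\,\phi_n=\sqrt n\,\phi_{n-1}$, the spinors
\begin{equation}
\psi_0=\begin{pmatrix}0\\\phi_0\end{pmatrix},\qquad
\psi_{\pm n}=\frac1{\sqrt2}\begin{pmatrix}\pm\phi_{n-1}\\\phi_n\end{pmatrix}
\label{states}
\end{equation}
form an orthonormal eigenbasis of the sector, with energies
\begin{equation}
E_n=\sgn(n)\,t\sqrt{\tau|n|},\qquad n\in\mathbb Z .
\label{ll}
\end{equation}

The energies do not contain $\beta$. Therefore \emph{Eq.~\eqref{ll} is the entire spectrum of the semi-infinite lattice, and each level is exactly $N_y$-fold degenerate}. This holds for every $\tau>0$ and for both periodic and armchair boundaries. It also holds for arbitrary $w_m$, that is, for bond disorder of any strength that is repeated from chain to chain.

In the state $\phi_n$, the index $j$ has mean $n+\alpha^2$ and variance $(2n+1)\alpha^2$. At the Dirac points, $\phi_0^2$ is a Poisson distribution centred at $x=0$, with standard deviation $l_B/\sqrt2$ and $l_B=3a/\sqrt{2\tau}$. This matches the Gaussian of the continuum theory.

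The cancellation has a simple heuristic reading. Linearizing $u_j$ around the guiding centre, where $u_j=\beta$, gives $E_n^2\approx|n|\,\mathrm d(u_j^2)/\mathrm dj$. The guiding centre moves with $k_y$, so flat levels call for a constant gradient of $t_1^2$.

\subsection{Classification of the profiles with flat levels}
We now allow any $\sigma_j>0$ and any strictly increasing $u_j$. We write $p_j=u_j^2$, $s_j=\sigma_j^2$ and $\epsilon=\beta^2$. The squares of the non-zero energies are eigenvalues of the tridiagonal matrix $J=V^\dagger V$, with
\begin{equation}
J_{jj}=p_{j+1}+\epsilon s_j,\qquad J_{j,j+1}=\beta\,u_{j+1}\sigma_{j+1}.
\label{J}
\end{equation}
At $\epsilon=0$ its leading $N\times N$ block $J_N$ has the simple eigenvalues $p_1,\dots,p_N$. Level $n$ is the analytic branch $\lambda_n(\epsilon)=E_n^2$ that starts from $p_n$.

Each order of perturbation theory involves only finitely many rows around the $n$-th one. A given Taylor coefficient of $\lambda_n$ is thus independent of $N$, and of the last diagonal entry of $J_N$, once $N$ is large. We call the level \emph{flat} if all these coefficients vanish except the constant one. This is a weak requirement, since it only concerns the expansion at the zone boundary. For bounded $\sigma_j$, analytic perturbation theory shows that it is equivalent to the band of the semi-infinite lattice being constant near $\beta=0$.

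We begin with the first level. Eliminating the sites one by one, the eigenvalue condition is $D_0=0$, where
\begin{equation}
D_j=\lambda-p_{j+1}-\epsilon G_{j+1},\quad
G_j\equiv s_{j-1}+\frac{p_js_j}{D_j}.
\end{equation}
At $\lambda=p_1$ and $\epsilon=0$ we have $D_j\ne0$ for $j\ge1$, and $\partial_\lambda D_0=1$. We can therefore set $\lambda=p_1$ and treat the $G_j$ as power series in $\epsilon$. Since $D_0=-\epsilon G_1$, the level is flat if and only if $G_1\equiv0$. The definitions give, for $j\geq1$,
\begin{equation}
D_jG_j=s_{j-1}(p_1-p_{j+1})+p_js_j-\epsilon s_{j-1}G_{j+1}.
\label{G}
\end{equation}
If $G_j\equiv0$, the constant term of Eq.~\eqref{G} yields
\begin{equation}
p_{j+1}=p_1+\frac{s_j}{s_{j-1}}\,p_j,
\label{rec}
\end{equation}
and the remaining terms yield $G_{j+1}\equiv0$. By induction, flatness implies Eq.~\eqref{rec} for all $j\ge1$. Conversely, if Eq.~\eqref{rec} holds for all $j$, each $G_j$ is a multiple of $\epsilon G_{j+1}$. Then $G_1$ is divisible by every power of $\epsilon$ and vanishes.

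Solving the recurrence with $p_1=g^2$, we find that \emph{the first level is flat if and only if}
\begin{equation}
u_j^2=g^2\,\sigma_{j-1}^2\sum_{i=0}^{j-1}\sigma_i^{-2}.
\label{first}
\end{equation}
In particular, when only $t_1$ is modulated, the square root \eqref{sqrt} is the only solution.

To reach the higher levels, we assume Eq.~\eqref{first} and define a partner lattice with the same $\sigma_j$ and with
\begin{equation}
\tilde p_j\equiv p_{j+1}-p_1=\frac{s_j}{s_{j-1}}\,p_j\qquad(j\ge1).
\label{partner}
\end{equation}
This sequence is again positive and strictly increasing. The matrix $\tilde V\tilde V^\dagger$ has diagonal entries $\tilde p_j+\epsilon s_j$ and off-diagonal entries $\beta\sigma_j\tilde u_{j+1}=\beta\sigma_{j+1}u_{j+1}$. Comparing with Eq.~\eqref{J},
\begin{equation}
V^\dagger V=p_1+\tilde V\tilde V^\dagger .
\label{susy}
\end{equation}
Thus $J_N=p_1+YY^\dagger$, where $Y$ is the leading $N\times N$ block of $\tilde V$. The matrix $Y^\dagger Y$ has the same eigenvalues as $YY^\dagger$, and differs from $\tilde J_N$ only in its last diagonal entry. Hence, as power series,
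\begin{equation}
\lambda_{n+1}=p_1+\tilde\lambda_n .
\label{shift}
\end{equation}

The second level is therefore flat exactly when the partner also obeys Eq.~\eqref{first}, with its own value of $g$. This means $\tilde p_j=Qp_j$ for a constant $Q>0$, or $s_j/s_{j-1}=Q$ by Eq.~\eqref{partner}. We conclude that \emph{the first two levels are flat if and only if}
\begin{equation}
\sigma_j^2=Q^j,\qquad u_j^2=g^2(1+Q+\dots+Q^{j-1}).
\label{family}
\end{equation}
The partner of such a lattice belongs to the same family, with $g^2$ replaced by $Qg^2$. Induction on Eq.~\eqref{shift} shows that \emph{all levels are then flat}, with
\begin{equation}
E_{\pm n}=\pm g\sqrt{1+Q+\dots+Q^{n-1}} .
\label{qll}
\end{equation}
The matrix $J$ is here the recurrence matrix of the Al-Salam--Carlitz polynomials~\cite{ASC}, or of the Charlier polynomials when $Q=1$. Only $Q=1$ gives the relativistic $\sqrt n$ law.

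It remains to check that the values \eqref{qll} are true eigenvalues away from the zone boundary. Let $V_i$ be the matrix $V$ with $g^2$ replaced by $Q^ig^2$, and let $\chi\neq0$ solve the two-term recurrence $V_n^\dagger\chi=0$. Equation~\eqref{susy} reads $V_{i-1}^\dagger V_{i-1}=g^2Q^{i-1}+V_iV_i^\dagger$. Applying it $n$ times shows that
\begin{equation}
\phi_A=V_1\cdots V_{n-1}\chi,\qquad\phi_B=V_0\phi_A/E_{\pm n}
\end{equation}
solves the eigenvalue equation. This solution is non-zero because each $V_i$ is injective.

The ratio $|\chi_{j+1}/\chi_j|^2=\beta^2Q^{j-n}/p_{j+1}$ tends to zero for $Q\le1$, and to $\beta^2(Q-1)/(g^2Q^{n+1})$ for $Q>1$. In these two cases the entries of $V_i$ are $O(\sqrt j)$ and $O(Q^{j/2})$ respectively. Both components therefore decay exponentially whenever
\begin{equation}
\beta^2(Q-1)<Qg^2 .
\end{equation}
For $Q\le1$ this covers the whole Brillouin zone. For $Q\ne1$ we do not claim that these levels exhaust the spectrum.

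\section{Comparison with ribbons of finite width}
\label{sec:finite}
We return to the profile \eqref{sqrt} and cut the lattice with a bearded edge, keeping $A_0,\dots,A_{N-1}$ and $B_0,\dots,B_N$. The matrix $V$ is now an injective $(N+1)\times N$ matrix. Each sector has exactly one zero mode, which is the restriction of $\phi_0$, and $N$ pairs of energies $\pm E_n^{(N)}$. Their squares are the eigenvalues of $J_N=g^2(1+M_N)$, where $M_N$ is the leading block of $M=\hat c^\dagger\hat c$. The Rayleigh--Ritz principle gives $E_n^{(N)}\ge g\sqrt n$.

For an upper bound, we fix $n\ge1$ and assume that
\begin{equation}
N>R\equiv\big(\alpha+\sqrt{n-1}\big)^2 .
\end{equation}
Let $\phi$ be a unit vector in the span $S$ of $\phi_0,\dots,\phi_{n-1}$. The operator $\hat c$ maps $S$ into itself with norm $\sqrt{n-1}$. So $\hat b=\hat c-\alpha$ maps $S$ into itself with norm at most $\sqrt R$, and for $\zeta\ge1$
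\begin{equation}
\sum_j\zeta^j|\phi(j)|^2=\sum_{r\ge0}\frac{(\zeta-1)^r}{r!}\|\hat b^r\phi\|^2\le\ee^{R(\zeta-1)} .
\end{equation}
We split $\phi=\phi_<+\phi_>$ into its parts with $j<N$ and $j\ge N$. The choice $\zeta=N/R$ gives
\begin{equation}
\|\phi_>\|^2\le T\equiv\ee^{-R}\left(\frac{\ee R}{N}\right)^{N}<1,
\label{tail}
\end{equation}
which also holds trivially for $R=0$.

Let $L=M-(n-1)$, and let $L_+$ be its positive part. Then $L\le L_+\le M$ and $L_+\phi=0$, so that
\begin{equation}
\begin{split}
\langle\phi_<|L|\phi_<\rangle&\le\langle\phi_<|L_+|\phi_<\rangle\\
&=\langle\phi_>|L_+|\phi_>\rangle\le\|\hat c\,\phi_>\|^2 .
\end{split}
\end{equation}
The vector $\hat c\,\phi_>$ vanishes for $j<N-1$, equals $\sqrt N\phi(N)$ at $j=N-1$, and coincides with $\hat c\,\phi\in S$ for $j\ge N$. By Eq.~\eqref{tail}, its squared norm is at most $NT+(n-1)T$.

Since $\|\phi_<\|^2\ge1-T>0$, the truncated vectors span an $n$-dimensional trial space for $M_N$. The min-max principle gives
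\begin{equation}
n\le\frac{\big(E_n^{(N)}\big)^2}{g^2}\le n+\frac{(N+n-1)\,T}{1-T},
\label{bound}
\end{equation}
and therefore
\begin{equation}
0\le E_n^{(N)}-g\sqrt n\le\delta_n\equiv\frac{g\,(N+n-1)\,T}{2\sqrt n\,(1-T)} .
\label{delta}
\end{equation}
As $T$ increases with $R$, evaluating it at the largest $\beta$ bounds all sectors at once, uniformly in $N_y$. Every eigenvalue with $|E|<g\sqrt{n+1}$ is then accounted for by these narrow bands, so no edge state crosses the gaps between them.

The wavefunctions converge as well. For $\phi=\phi_{n-1}$ we have $\|(M_N-n+1)\phi_<\|=\alpha\sqrt N|\phi(N)|\le\alpha\sqrt{NT}$. If the last term of Eq.~\eqref{bound} is below $1/2$, all other eigenvalues of $M_N$ are at least $1/2$ away from $n-1$. The part of $\phi_<$ orthogonal to the exact $A$-sublattice eigenvector then has norm at most $2\alpha\sqrt{NT}$.

We now show that some residual dispersion is unavoidable. Consider a clean, infinitely long ribbon with $\sigma_j=1$ and \emph{any} profile $0<u_j\le\rho t$. By Eq.~\eqref{J},
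\begin{equation}
\det(J_N-E^2)=\prod_{i=1}^N\Big[\big(E_i^{(N)}\big)^2-E^2\Big]
\end{equation}
is a monic polynomial of degree $N$ in $\epsilon$. By Chebyshev's theorem, the modulus of such a polynomial reaches at least $2(\ell/4)^N$ on any interval of length $\ell$, and here $0\le\epsilon\le4t^2$. Moreover $\|V\|\le(\rho+2)t$, so for $0\le E\le(\rho+2)t$ each factor has modulus at most $(\rho+2)^2t^2$. For every such $E$ and every $1\le n\le N$ it follows that
\begin{equation}
\max_{k_y}\Big|\big(E_n^{(N)}\big)^2-E^2\Big|\ge\frac{2t^2}{(\rho+2)^{2N-2}} .
\label{lower}
\end{equation}

The square-root profile with the same largest hopping has $\tau=\rho^2/N$. For fixed $n$ and $\rho>2$, Eq.~\eqref{bound} shows that its bandwidth over the whole zone decays exponentially with $N$, at a rate of at least $\ln(\rho^2/4)-1+4/\rho^2>0$. Equation~\eqref{lower} shows that no profile has a rate above $2\ln(\rho+2)$. Exponential flatness is thus the best possible, and the ratio of the two rates tends to one at large $\rho$.

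\section{Steady state under a coherent drive}
\label{sec:steady}
As in~\cite{Salerno}, all sites lose photons at a rate $\gamma$, and a pump of frequency $\omega_0$ has the spatial amplitude $f$. Up to a sign convention for the hoppings, the steady-state field $\Psi$ obeys
\begin{equation}
(z-\ham)\Psi=f,\qquad z\equiv\omega_0+\ii\gamma .
\end{equation}

\subsection{Absorption spectrum}
Let $P_n$ project on level $n$ of the semi-infinite lattice \eqref{sqrt}. Because the states \eqref{states} are complete, $\Psi=\sum_nP_nf/(z-E_n)$, and the total intensity is
\begin{equation}
I_T=\sum_{n\in\mathbb Z}\frac{\|P_nf\|^2}{(\omega_0-E_n)^2+\gamma^2}.
\label{IT}
\end{equation}
For any pump, each level contributes one Lorentzian, centred at the energy \eqref{ll} and with half-width $\gamma$. There is no background and no inhomogeneous broadening. With the dispersive levels \eqref{old}, by contrast, the lines are narrow only if the pump selects a small range of $q_y$.

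It is even enough to drive a single cavity. For a unit pump on the $B$ site $(j,m)$, the weights are
\begin{equation}
\|P_nf\|^2=\frac12\sum_lv_l(m)^2\,\phi_{|n|}(j)^2\Big|_{\alpha=\beta_l/g},
\end{equation}
where $v_l=v_l^{\rm e}+v_l^{\rm o}$ and the factor $1/2$ is absent for $n=0$. In a ribbon, the contribution of each sector to line $n\neq0$ is displaced by at most $\delta_{|n|}$.

\subsection{Spatial intensity distribution}
We now tune $\omega_0=E_n$. The images in~\cite{Salerno} have a spiral distortion, caused by interference with the non-resonant levels. Such interference is generically of first order in $\gamma$. We show that the first order cancels if $f$ is real, as it is for a single site or for a standing wave that addresses both valleys.

The argument covers ribbons as well. Let $P$ project on band $n$. In the sectors excited by the pump, suppose that this band lies within $\delta$ of $\omega_0$ and that all other eigenvalues are at least $\Delta$ away. In the semi-infinite lattice, $\delta=0$ and $\Delta=g(\sqrt{|n|+1}-\sqrt{|n|})$. We write
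\begin{equation}
\ii\gamma\Psi=Pf+h(\ham)f .
\end{equation}
With $d=\omega_0-E$, the function $h(E)$ equals $-d/(d+\ii\gamma)$ inside the band and $\ii\gamma/(d+\ii\gamma)$ outside it. In both cases
\begin{equation}
|\mathrm{Re}\,h|=|h|^2\le\kappa^2,\qquad
\kappa\equiv\max\left(\frac\delta\gamma,\frac\gamma\Delta\right).
\end{equation}

Since $\ham$ and $f$ are real, $Pf$ is real, and the real part of $h(\ham)f$ is $(\mathrm{Re}\,h)(\ham)f$. At each site $\mathbf r$,
\begin{equation}
\begin{split}
\gamma^2|\Psi_{\mathbf r}|^2-(Pf)_{\mathbf r}^2={}&2(Pf)_{\mathbf r}\big[(\mathrm{Re}\,h)(\ham)f\big]_{\mathbf r}\\
&+\big|[h(\ham)f]_{\mathbf r}\big|^2 .
\end{split}
\end{equation}
Summing with the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{\mathbf r}\Big|\gamma^2|\Psi_{\mathbf r}|^2-(Pf)_{\mathbf r}^2\Big|\le3\kappa^2\|f\|^2 .
\label{image}
\end{equation}
For flat levels, the measured intensity thus approaches that of the exact eigenstate $Pf$ quadratically in $\gamma$. For a dispersive band, the term $\delta/\gamma$ limits what is gained by reducing the losses.

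A shaped pump removes the error altogether. In a given sector of the semi-infinite lattice, we drive only the $A$ sites, with the profile $\phi_{n-1}$. Then $\ham^2f=g^2nf$, and
\begin{equation}
\Psi=\frac1{z^2-g^2n}\begin{pmatrix}z\,\phi_{n-1}\\g\sqrt n\,\phi_n\end{pmatrix}.
\label{pure}
\end{equation}
The undriven $B$ sites display exactly $\phi_n$, at any frequency and any loss rate. For $n=1$, a pump with a nodeless Poisson envelope produces the one-node profile of the first Landau level.

\section{Next-nearest-neighbour hoppings}
\label{sec:NNN}
We adopt the NNN model of~\cite{Salerno} for the clean lattice. The NNN hopping along $y$ is a constant $t'$. The oblique ones are $t't_1/t$, where $t_1$ is the inter-chain bond on the two-step path between the two sites.

Any two next-nearest neighbours of the semi-infinite lattice have exactly one common neighbour (for rings we take $N_y\ge3$). Each NNN amplitude is $t'/t^2$ times the product of the two hoppings along this path. The NNN Hamiltonian is therefore
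\begin{equation}
\ham'=\frac{t'}{t^2}\,\ham^2-U,
\end{equation}
where $U$ is the diagonal part of the first term. For the profile \eqref{sqrt}, it is linear in position,
\begin{equation}
U_{B,j}=t'(2+\tau j),\qquad U_{A,j}=t'\,[2+\tau(j+1)],
\label{U}
\end{equation}
with $2$ replaced by $1$ at the ends of open chains.

To first order in $t'$, the states \eqref{states} are shifted by $\langle\ham'\rangle=-t'(2+\beta^2/t^2)$. Near the Dirac points this reproduces the offset $-3t'$ and the slope of magnitude $3|t'|a$ found in~\cite{Salerno}.

If the cavities are detuned by $+U$, however, the total Hamiltonian is $\ham+(t'/t^2)\ham^2$. Its eigenstates are exactly those of Eq.~\eqref{states}, and its energies are
\begin{equation}
E_n^{\rm NNN}=\sgn(n)\,t\sqrt{\tau|n|}+t'\tau|n| .
\end{equation}
A single linear detuning thus flattens all levels simultaneously, for any $t'$, and Eq.~\eqref{IT} holds with these energies. The same identity holds in a ribbon, provided that the dangling sites of the bearded edge have no direct NNN coupling to each other and are detuned by $t'\tau N$.

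\section{Experimental remarks}
\label{sec:exp}
The square-root profile needs the same control as the linear one, namely a choice of the spacing between adjacent zigzag chains. It also needs the same number of chains for a given gap: both profiles take $4/\tau$ chains to go from $t_1=0$ to $t_1=2t$.

As an example we take the values $\tau=0.07$, $N=51$ and $\gamma=0.05t\approx0.19g$ considered in~\cite{Salerno}. The largest hopping is then $1.9t$. A pump spot of width $10a$ mainly covers the window $|q_y|a\le0.1$, where $\beta\le1.15t$. Across this window, Eq.~\eqref{old} gives widths of about $0.10g$ and $0.14g$ for the first two levels of the linear profile. For the square-root profile, Eq.~\eqref{delta} gives
\begin{equation}
\delta_1<3\times10^{-7}g,\qquad\delta_2<0.016\,g .
\end{equation}

To cover the whole Brillouin zone, and so allow an arbitrary pump, the ribbon must extend beyond $t_1=2t$. For the same $\tau$ and $N=120$, the largest hopping is $2.9t$. Setting $\beta=2t$ in Eq.~\eqref{delta} gives $\delta_1<10^{-9}g$, $\delta_2<2\times10^{-4}g$ and $\delta_3<10^{-2}g$, for any length of the sample.

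Two limitations remain. First, adjacent lines in Eq.~\eqref{IT} are resolved only if their spacing exceeds the linewidth. At the loss rate above, $\kappa\approx0.46$ for $n=1$, so the bound \eqref{image} is weak and the shaped pump of Eq.~\eqref{pure} is preferable. Second, generic fabrication errors lift the degeneracy. If each hopping is wrong by at most $\eta_t$ and each cavity frequency by at most $\eta_0$, the perturbation has norm at most $3\eta_t+\eta_0$, and no eigenvalue moves by more than this amount.

\section{Conclusions}
\label{sec:concl}
We have shown that the dispersion of uniaxial pseudo-Landau levels can be removed completely. A square-root modulation of one hopping turns the whole spectrum of the semi-infinite honeycomb lattice into an exact relativistic Landau ladder. It is the only increasing modulation of that hopping with a flat first level. When $t_2=t_3$ may also vary, the flat ladders form the one-parameter family \eqref{family}. Finite ribbons inherit the exact levels up to exponentially small corrections, and the driven-dissipative response is known for any pump.

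Our classification does not cover sheared lattices with $t_2\ne t_3$, or other terminations on the weak-hopping side. Another natural next step is to add a Kerr nonlinearity, which in these lattices would act within a Landau level with no competing kinetic energy.

\end{document}
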